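\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hyp}{\mathfrak{hyp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Splitting direct factors of defect groups off blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a $p$-block over a complete discrete valuation ring $\OO$ of characteristic zero, with defect group $P\times Q$, where $P$ contains the hyperfocal subgroup. We prove that $\OO Q$ is a tensor factor of $B$ and of its source algebra if $p$ is odd, or $P$ is abelian, or $Q$ is strongly closed in the fusion system. For $p=2$ some such condition is needed. In particular the source algebra of every block with abelian defect groups is the tensor product of its hyperfocal subalgebra and a group algebra. It also follows that the Koshitani--K\"ulshammer splitting theorem holds over $\OO$, and that for odd $p$ it holds for nonabelian defect groups as well.
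\end{abstract}

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. We take $\OO$ to be the ring of Witt vectors of $k$, with field of fractions $K$ and algebraic closure $\bar K$. Every complete discrete valuation ring of characteristic zero with residue field $k$ contains $\OO$, so the decompositions below pass to all such rings, and to $k$, by extension of scalars. Let $G$ be a finite group and $B$ a block of $\OO G$ with defect group $D$.

We ask when a direct factor $Q$ of $D$ gives a tensor factor $\OO Q$ of $B$. There are two classical answers. Puig~\cite{pu88} proved that a nilpotent block is a matrix algebra over $\OO D$. Koshitani and K\"ulshammer~\cite{kk96} treated a block $B$ covering a stable block $b$ of a normal subgroup $N$ of $p$-power index. If $D=(D\cap N)\times Q$ is abelian, they showed that $B$ and $b\otimes\OO Q$ become isomorphic over $k$.

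Puig's hyperfocal subalgebra~\cite{pu00} replaces $b$ when there is no normal subgroup. For $D$ abelian with inertial quotient $E$, this raises the question whether the source algebra is the tensor product of the hyperfocal subalgebra and $\OO C_D(E)$. For this question and partial answers see~\cite{rou01}, \cite{fan01} and~\cite{wa09}. One readily obtains a twisted group algebra over the centre of the hyperfocal subalgebra, and the difficulty is to remove the twist in characteristic zero. While classifying the $2$-blocks of defect three, Eaton~\cite[Proposition 3.3]{ea16} did so for $D\cong(C_2)^3$ and a normal subgroup of index two. He constructed a homogeneous central unit of finite order from a perfect isometry. As far as we know, later results over $\OO$ also assume an isometry or depend on special features of the local structure; see~\cite{wzz18}, \cite{el23} and, for Klein four hyperfocal subgroups,~\cite{hzz26}.

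We answer the question for all primes, and prove a theorem in which neither direct factor of $D$ need be abelian. We keep Eaton's idea of using ordinary characters to find homogeneous central units of finite order, but we need no isometry and no information about simple groups.

Let $i\in B^D$ be a source idempotent, $A=iBi$ the source algebra and $\FF$ the fusion system on $D$ determined by $i$. We identify $D$ with $Di\leq A^\times$. The \emph{hyperfocal subgroup} $\hyp(\FF)$ is generated by the groups $[U,O^p(\Aut_\FF(U))]$ for $U\leq D$. For $P\unlhd D$, a \emph{$P$-base} of $A$ will mean a $D$-stable unitary subalgebra $C$ containing $P$ such that
\[
A=\bigoplus_{uP\in D/P}Cu .
\]
A $P$-base exists whenever $\hyp(\FF)\leq P$ (Proposition~\ref{hyperfocal}). For $P=\hyp(\FF)$ it is a \emph{hyperfocal subalgebra}.

\begin{theorem}\label{main}
Suppose that $D=P\times Q$ with $\hyp(\FF)\leq P$, and let $C$ be a $P$-base of $A$. Assume one of the following:

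(i) $p$ is odd;

(ii) $P$ is abelian;

(iii) $Q$ is strongly closed in $\FF$.

\noindent Then there is a group homomorphism $Q\to A^\times$ which sends each $y$ into $Cy$ and whose image centralises $C$. Consequently
\[
A\cong C\otimes_\OO\OO Q\qquad\text{and}\qquad B\cong B'\otimes_\OO\OO Q
\]
for an $\OO$-algebra $B'$ Morita equivalent to $C$.
\end{theorem}

The case $P=1$ is the tensor decomposition in Puig's theorem. We do not claim that in general $C$ is Morita equivalent to a block of a finite group.

\begin{corollary}\label{abelian}
Suppose that $D$ is abelian, and let $E$ be the inertial quotient of $B$ and $H$ a hyperfocal subalgebra. Then $A\cong H\otimes_\OO\OO C_D(E)$.
\end{corollary}

\begin{proof}
We have $\hyp(\FF)=[D,E]$ and $D=[D,E]\times C_D(E)$.
\end{proof}

\begin{corollary}\label{normal}
Let $N\unlhd G$ have $p$-power index, and suppose that $B$ covers a $G$-stable block $b$ of $\OO N$. Suppose that $P=D\cap N$ is a direct factor of $D$, and that $p$ is odd or $P$ is abelian. Then $B\cong b\otimes_\OO\OO(G/N)$, by a $G/N$-graded isomorphism which is the identity on $b$. In particular every irreducible character of $b$ extends to $G$.
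\end{corollary}

\begin{proof}
The blocks $B$ and $b$ have the same identity element, and $G=ND$. As $N$ contains the $p'$-elements of $G$, we have $\hyp(\FF)\leq P$. Choose a primitive idempotent $i\in b^D$ with $\Br_D(i)\neq0$. Then $bi$ is indecomposable as a module for $\{(g,u)\in G\times D: gN=uN\}$. This subgroup is subnormal of $p$-power index in $G\times D$, so the induced module $Bi$ is indecomposable by Green's theorem. Thus $i$ is a source idempotent of $B$, and $C=ibi$ is a $P$-base of $A=iBi$.

From $BiB=B$ we get $bib=b$. Hence multiplication by $i$ is an isomorphism of graded algebras $C_B(b)\to C_A(C)$, and the homomorphism of Theorem~\ref{main} lifts to $C_B(b)^\times$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, every Cartan invariant of $B$ is divisible by $|Q|$, and $|\Irr(B)|$ is divisible by $|\Irr(Q)|$.
\end{corollary}

For $p=2$, conditions (ii) and (iii) cannot both be dropped. The principal $2$-block $B$ of $S_6$ has defect group $D_8\times C_2$, the first factor being its intersection with $A_6$. We check that $\pm1$ are the only central elements of $B$ with square $1$, so that $B$ is not Morita equivalent to any algebra $C\otimes\OO C_2$. Write such an element as $z=z_0+z_1$, the sum of its even and odd parts. Then $z_0z_1=0$ and $z_0^2$ is idempotent, so $z$ is even or odd. Let $\epsilon_1,\dots,\epsilon_5$ be the signs by which $z$ acts for the characters $\chi_1,\dots,\chi_5$ labelled $[6]$, $[5,1]$, $[4,2]$, $[4,1^2]$, $[3^2]$, and assume $\epsilon_1=1$. Integrality gives $\sum_j\epsilon_j\chi_j(1)\chi_j(g)\equiv0\pmod 8$ for every $g$ with the parity of $z$. If $z$ is odd, the cycle types $(3,2)$ and $(6)$ give
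\[
1-10\epsilon_4+5\epsilon_5\equiv 1-5\epsilon_2+10\epsilon_4\equiv0\pmod 8,
\]
which has no solution. If $z$ is even, the types $(5)$, $(4,2)$ and $(3)$ give in turn $\epsilon_3=1$, $\epsilon_2=\epsilon_5=1$ and $\epsilon_4=1$.

To prove the theorem we first show that, for $y\in Q$, the numbers $\chi(y)/\chi(1)$ are the values of the central characters of $C\langle y\rangle$ at a unit. We then correct this unit so that it has finite order. For odd $p$ we divide by the unit attached to $y^{-1}$. This device goes back to Robinson's work on principal blocks and the $Z_p^*$-theorem~\cite{rob90}. It is not sufficient for $p=2$, where we use successive approximation. Finally, a rigidity property of central units of finite order shows that the corrected units multiply as the elements of $Q$ do.

\section{Quoted results}

For a $p$-group $R$ acting on an $\OO$-algebra $M$, the Brauer homomorphism is the natural map
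\[
\Br_R:M^R\to M(R)=M^R\Big/\Big(pM^R+\sum_{U<R}\Tr_U^R(M^U)\Big).
\]
If $R\neq1$ is cyclic with maximal subgroup $R_0$, its kernel is $\Tr_{R_0}^R(M^{R_0})$. This is our reason for taking $\OO$ unramified. If $M$ has an $R$-stable basis, the fixed basis elements give a basis of $M(R)$. In that case, for $U\unlhd R$, we have $M(U)(R)\cong M(R)$ compatibly with the Brauer homomorphisms. See~\cite[\S27]{th95}.

The following properties of source algebras are due to Puig; see~\cite[\S\S38, 44]{th95} and~\cite[\S6.4, Theorem 8.7.1]{li18}.

\begin{proposition}\label{source}
(i) The bimodule $Bi$ gives a Morita equivalence between $B$ and $A$. The coefficient of $1\in G$ is a symmetrising form $s$ on $A$.

(ii) $A$ has an $\OO$-basis stable under left and right multiplication by $D$. If $w$ belongs to such a basis and $uw=wv$ with $u,v\in D$, then $u$ and $v$ are $\FF$-conjugate.

(iii) $\rk_\OO(A)/|D|$ is prime to $p$.

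(iv) The image of $Z(D)$ is a basis of $A(D)$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.8]{pu00}}]\label{hyperfocal}
$A$ has a hyperfocal subalgebra $H$. Hence if $\hyp(\FF)\leq P\unlhd D$, then $\sum_{u\in P}Hu$ is a $P$-base of $A$.
\end{proposition}

For a $p$-group $S$, let $J(S)$ be the subgroup generated by the abelian subgroups of largest order.

\begin{proposition}\label{fusion}
(i) \cite[Theorem I.7.4]{ako11} If $\hyp(\FF)\leq S\leq D$, then $\Inn(S)$ and the groups $O^p(\Aut_\FF(U))$, for $U\leq S$, generate a saturated fusion system on $S$.

(ii) \cite[Theorem 4.1]{dgmp09} If $p$ is odd and $\GG$ is a saturated fusion system on a $p$-group $S$, then $Z(\GG)=Z(N_\GG(J(S)))$.
\end{proposition}

For $\chi,\psi\in\Irr(G)$ put $m_{\chi\psi}=|G|^{-1}\sum_g\chi(g)\psi(g^{-1})$, where $g$ runs over the $p$-regular elements. The next result is Brauer's; see~\cite[Chapter 3]{na98}.

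\begin{proposition}\label{brauer}
We have $m_{\chi\psi}=m_{\psi\chi}\in\ZZ[1/p]$, and $m_{\chi\psi}=0$ if $\chi$ and $\psi$ lie in different blocks. If $\chi$ has height zero, then $|G|m_{\chi\chi}/\chi(1)$ is a $p$-adic unit.
\end{proposition}

\section{Preliminary results}

We begin by reducing cases (i) and (ii) of the theorem to case (iii). The combination of transfer with the Thompson subgroup is modelled on~\cite{ggln20}.

\begin{lemma}\label{complement}
Suppose that $D=P\times Q$ with $\hyp(\FF)\leq P$, and that $p$ is odd or $P$ is abelian. Then $D=P\times Q'$ for some strongly closed subgroup $Q'$.
\end{lemma}

\begin{proof}
By Alperin's fusion theorem, $\FF$ is generated by $\Inn(D)$ and the groups $O^p(\Aut_\FF(U))$ with $U$ centric. So $P$ is strongly closed, and $J=J(P)$ is weakly closed. Put $W=C_D(J)=Z(J)\times Q$ and $R=JW=J\times Q$.

The group $\Gamma=\Aut_\FF(R)$ normalises $J$ and $W$. The complements to $Z(J)$ in $W$ form a principal homogeneous space for the $p$-group $\Hom(W/Z(J),Z(J))$. The Sylow $p$-subgroup $\Aut_D(R)$ of $\Gamma$ fixes the complement $Q$. As restriction to a Sylow subgroup is injective on $H^1$, some complement $Q'$ is fixed by $\Gamma$. Then $Q'\unlhd D$, and so $D=P\times Q'$. Fix $y\in Q'$.

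\emph{Claim.} Every $\FF$-morphism $\alpha:J\langle y\rangle\to D$ sends $y$ into $Q'$.

By the extension axiom, $\alpha|_J$ extends to some $\gamma\in\Gamma$. The restriction of $\gamma^{-1}\alpha$ to $\langle y\rangle$ lies in $C_\FF(J)$, a saturated fusion system on $W$. If $\phi$ is a $p'$-automorphism of $U\leq W$ in this system, then $[U,\phi]\leq W\cap P=Z(J)$. So $\phi$ centralises $[U,\phi]$, and $\phi=1$. Hence every morphism of $C_\FF(J)$ is induced by $W$. Thus $\gamma^{-1}\alpha(y)\in Q'$, which proves the claim.

If $P$ is abelian, then $J=P\leq Z(D)$ lies in every centric subgroup, and the lemma follows. Suppose that $p$ is odd. Let $S=P\times\langle y\rangle$ and let $\GG$ be the system on $S$ given by Proposition~\ref{fusion}(i). Its morphisms are trivial modulo $P$, and $J(S)=J\times\langle y\rangle$. By the claim, $\Aut_\GG(J(S))$ fixes $y$. So $y\in Z(\GG)$ by Proposition~\ref{fusion}(ii). Now if $y\in U\leq D$, then $O^p(\Aut_\FF(U))$ normalises $U\cap S$ and acts on it by morphisms of $\GG$, so it fixes $y$. Therefore $Q'$ is strongly closed.
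\end{proof}

The next lemma will be used for odd $p$.

\begin{lemma}\label{odd}
Let $\OO'$ be the valuation ring of a finite extension of $K$ containing the $p$th roots of unity. Let $\langle g\rangle$ have order $p$ and let $M$ be an indecomposable $\OO'\langle g\rangle$-lattice. Suppose that $g-c$ acts on $M$ as an element of $\Tr_1^{\langle g\rangle}(\End_{\OO'}(M))$ for some $c\in\OO'$. Then the trace of $g$ on $M$ is either $0$ or $\pm\xi$, where $\xi^p=1$ and $\xi\equiv c\pmod{p\OO'}$.
\end{lemma}

\begin{proof}
Write $\Gamma=\OO'\langle g\rangle$. We may assume that $M$ is not projective. Adding a multiple of $p$ to $c$ changes neither hypothesis nor conclusion, so we may also assume that $c^p\neq1$. Then $g-c$ is injective on $M$.

Let $F\to M$ be a projective cover and let $M'\leq F$ be the preimage of $(g-c)M$. By hypothesis $g-c$ factors through $F\to M$. So the surjection $M'\to(g-c)M\cong M$ splits. On the other hand $g$ acts on $F/M'$ as the scalar $c$. Hence $F/M'$ is a direct sum of modules $\Gamma/I$, where $I=(g-c,\lambda)$ with $\lambda\in\OO'$. By Schanuel's lemma and the Krull--Schmidt theorem, $M$ is a direct summand of one of these ideals $I$.

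If $M\cong I$, then $M$ affords the regular character and the trace is zero. Otherwise $M$ is cyclic, because $\Gamma$ is local and $I$ has two generators. Then $M\cong\OO'[T]/(f)$, where $T^p-1=fh$ with $f$ and $h$ monic of positive degree. The endomorphisms of $M$ which factor through a projective module are the multiples of $h$, so $T-c\in(f,h)$. Modulo the maximal ideal of $\OO'$, both $f$ and $h$ are powers of $T-1$. So one of $f,h$ is linear, say $T-\xi$, and the trace is $\pm\xi$. The other takes the value $p\xi^{p-1}$ at $\xi$, whence $\xi-c\in p\OO'$.
\end{proof}

For $p=2$ we use the following.

\begin{lemma}\label{even}
Let $p=2$, let $\Lambda$ be an $\OO$-algebra which is free of finite rank, and let $u\in\Lambda^\times$ have central square. Write $\sigma$ for conjugation by $u$, and put
\[
\Lambda^{\pm}=\{f\in\Lambda:\sigma(f)=\pm f\},\qquad I=(1+\sigma)\Lambda .
\]
Suppose that $\Lambda$ has a $\sigma$-stable basis, that $u-1\in I$, and that some subalgebra $Z$ of $Z(\Lambda)$ maps onto the centre of $\Lambda^+/I$. Then there is $a\in\Lambda$ with $a+\sigma(a)=u-1$ and $a+a^2\in Z$.
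\end{lemma}

\begin{proof}
Congruences are modulo $2\Lambda$. Because of the stable basis, $\Lambda^-=(1-\sigma)\Lambda$. So $\Lambda^-$ and $I$ have the same image in $\Lambda/2\Lambda$. Also $I$ is an ideal of $\Lambda^+$ containing $\Lambda^+\cap2\Lambda=2\Lambda^+$.

Take any $a$ with $a+\sigma(a)=u-1$, and put $d=a-\sigma(a)$ and $q=a+a^2$. Then $1+2a=u+d$. The element $u$ commutes with $\Lambda^+$ and anticommutes with $\Lambda^-$. Hence
\begin{equation}\label{square}
1+4q=u^2+d^2,
\end{equation}
so $q\in\Lambda^+$. Similarly $[a,f]=af-fa=\frac12[d,f]$ lies in $\Lambda^-$ for $f\in\Lambda^+$. For $\delta\in\Lambda^-$ put
\[
\Theta(\delta)=\delta+a\delta+\delta a=\tfrac12(d\delta+\delta d)\in\Lambda^+ .
\]
If $t\in I$ and $t\equiv\delta$, then
\begin{equation}\label{theta}
\Theta(\delta)\equiv t+[a,t].
\end{equation}
As $[a,t]\in\Lambda^-$, it follows that $\Theta(\delta)\in I$. Note also that $[q,f]=\Theta([a,f])$ for $f\in\Lambda^+$.

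Suppose that $q=c+2^nh$ with $c\in Z$, $h\in\Lambda$ and $n\geq0$. This certainly holds for $n=0$. Then $h$ lies in $\Lambda^+$ and commutes with $a$. We shall change $a$ by an element of $2^n\Lambda^-$ so that $q\in Z+2^{n+1}\Lambda$. The lemma then follows by passing to the limit.

\emph{Claim.} $[h,f]\in I$ for every $f\in\Lambda^+$.

We are free to change $f$ by elements of $I$. Suppose that $[a,f]=2^j\delta$ with $\delta\in\Lambda^-$ and $0\leq j\leq n$, as is the case for $j=0$. Then $\Theta(\delta)=2^{n-j}[h,f]$. If $j=n$, the claim follows. If $j<n$, choose $t\in I$ with $t\equiv\delta$. By (\ref{theta}) we have $[a,t]\equiv\delta$, so $[a,f-2^jt]\in2^{j+1}\Lambda^-$. Replacing $f$ by $f-2^jt$ and repeating proves the claim.

Thus $h\in Z+I$, and after changing $c$ we may assume that $h\in I$. If $n\geq1$, put $t=h$. If $n=0$, choose $t\in\OO[h]$ with $t+t^2=h$ and $1+t$ invertible. This is possible by Hensel's lemma, since $\OO[h]$ is a product of complete local rings with residue field $k$, and then $t=h(1+t)^{-1}$. In both cases $t$ lies in $I$ and commutes with $a$.

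Choose $\delta\in\Lambda^-$ with $\delta\equiv t$. Replacing $a$ by $a+2^n\delta$ leaves $a+\sigma(a)$ unchanged and replaces $q$ by
\[
c+2^n\big(h+\Theta(\delta)+2^n\delta^2\big).
\]
By (\ref{theta}) the bracket is congruent to $h+t+2^nt^2\equiv0$, as required.
\end{proof}

The last lemma is the rigidity property. Its proof uses Kneser's argument~\cite{kn54} for the uniqueness of orthogonal decompositions of positive definite lattices.

\begin{lemma}\label{rigid}
If $c\in Z(A)^\times$ has finite order and $\Br_D(c)=1$, then $c=1$ if $p$ is odd, and $c=\pm1$ if $p=2$.
\end{lemma}

\begin{proof}
Since $Z(A)$ is local, $c-1$ lies in its radical and $c$ has $p$-power order. The only roots of unity of $p$-power order in $\OO$ are $1$ and, for $p=2$, $-1$. So it is enough to show that $c$ is a scalar.

Let $e$ be the identity of $B$, and regard $c$ as an element of $Z(B)\cong Z(A)$. The central element $\Br_D(c-e)$ of $kC_G(D)$ annihilates $\Br_D(i)$. The block of $kC_G(D)$ containing $\Br_D(i)$ has one simple module, so is generated as an ideal by $\Br_D(i)$. The identities of the $N_G(D)$-conjugates of this block sum to $\Br_D(e)$. Hence $\Br_D(c)=\Br_D(e)$.

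Choose a power $n\geq|G|_p$ of $p$ with $c^n=e$, and a primitive $n$th root of unity $\zeta$. Put $R=\ZZ[\zeta]$ and $\OO'=\OO[\zeta]$. For $\chi\in\Irr(B)$ let $\hat\chi=\sum_g\chi(g^{-1})g$. Let $V$ be the $R[1/p]$-span of the $\hat\chi$, with the Hermitian form for which they are orthonormal, and let $L=V\cap\OO'G$. Only one prime of $R$ lies over $p$, so
\[
\sum_\chi R\hat\chi\ \subseteq\ L\ \subseteq\ n^{-1}\sum_\chi R\hat\chi .
\]
Let $\pi$ be the map which deletes the coefficients of the $p$-singular group elements. Then $\pi(\hat\chi)=\sum_\psi m_{\chi\psi}\hat\psi$. By Proposition~\ref{brauer}, $\pi$ is a self-adjoint idempotent operator on $V$, and it preserves $L$. Multiplication by $c$ is a unitary operator $T$ on $V$ preserving $L$.

Call $0\neq v\in L$ indecomposable if it is not the sum of two nonzero orthogonal elements of $L$. The trace of $\langle v,v\rangle$ to $\mathbb{Q}$ is a positive element of $n^{-2}\ZZ$, and by induction on this number the indecomposable elements generate $L$. Each of them is an eigenvector of every self-adjoint idempotent preserving $L$. So all such idempotents commute. In particular
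\[
\varpi=\prod_{j=0}^{n-1}T^j\pi T^{-j}
\]
commutes with $T$. On $L$ we have $\Br_D\circ T=\Br_D$ and $\Br_D\circ\pi=\pi\circ\Br_D$, and hence $\Br_D\circ\varpi=\Br_D\circ\pi$.

Take $\chi$ of height zero, with central character $\omega_\chi$. By Proposition~\ref{brauer}, $\omega_\chi(\pi(\hat\chi))=|G|m_{\chi\chi}/\chi(1)$ is a unit. So $\pi(\hat\chi)$ is a unit of the local ring $Z(\OO'Ge)$. Having the same image under $\Br_D$, the element $\varpi(\hat\chi)$ is a unit too. But $c\,\varpi(\hat\chi)=\varpi(c\hat\chi)=\omega_\chi(c)\varpi(\hat\chi)$, so $c=\omega_\chi(c)e$.
\end{proof}

\section{Proof of the main theorem}

By Lemma~\ref{complement} and the isomorphisms $Q\cong D/P\cong Q'$, we may assume that $Q$ is strongly closed. For $Y\leq Q$ write $A_Y=\bigoplus_{y\in Y}Cy$.

The radical of $\bar K\otimes C$ generates a nilpotent ideal of $\bar K\otimes A$, so it is zero. By Maschke's theorem for crossed products, each $\bar K\otimes A_Y$ is semisimple.

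The ring $Z(C)$ is local. Indeed, $Q$ permutes its primitive idempotents transitively, since $Z(A)$ is local. If there were more than one, then $1$ would be a trace from a proper subgroup of $D$, contrary to $A(D)\neq0$.

\medskip
\noindent\emph{Step 1: an averaging map.}
As a module for the $p$-group $(P\times P)\Delta Q$, the algebra $C$ is a direct summand of $A$, and so is a permutation module. Choose a basis $X$ of $C$ stable under left and right multiplication by $P$ and under conjugation by $Q$. Then $XQ$ is a basis of $A$ as in Proposition~\ref{source}(ii). In particular $D$ acts freely on it from either side. Let $\{w^*\}$ be the dual basis with respect to $s$. For $x\in X$ let $x^\circ$ be the component of $x^*$ in $C$. Then
\[
(xu)^\circ=u^{-1}x^\circ\quad(u\in P),\qquad ({}^yx)^\circ={}^y(x^\circ)\quad(y\in Q).
\]
Taking components in $C\otimes C$ in the usual identities for $\sum_w w\otimes w^*$ gives, for $c\in C$,
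\begin{equation}\label{casimir}
\sum_{x\in X}cx\otimes x^\circ=\sum_{x\in X}x\otimes x^\circ c,\qquad
\sum_{x\in X}xc\otimes x^\circ=\sum_{x\in X}x\otimes cx^\circ .
\end{equation}
For $f\in A^P$ define
\[
\tau(f)=\sum_{xP\in X/P}xfx^\circ=\frac1{|P|}\sum_{x\in X}xfx^\circ .
\]
By (\ref{casimir}), $\tau(f)$ centralises $C$. The map $\tau$ preserves degrees and commutes with conjugation by $Q$. In particular $\tau(1)\in Z(A)\cap C$.

We check that $\tau(1)$ is a unit. It is the component in $C$ of the central element $t=\sum_{X/P}xx^*=|D|^{-1}\sum_w ww^*$. For $u\in D$, the number $|D|s(tu)$ counts the $w$ with $uw=w$. So $s(tu)=0$ for $u\neq1$, while $s(t)$ is a unit by Proposition~\ref{source}(iii). Also $s(u)=0$ for $u\neq1$, because $|G|s(u)$ is the trace of $u$ on the free $\OO D$-module $i\OO G$. The form $s$ induces a linear form on $A(D)=kZ(D)$, and these values show that $\Br_D(t)$ is a nonzero scalar. As $\Br_D$ respects the decomposition $A=C\oplus\bigoplus_{y\neq1}Cy$, we have $\Br_D(\tau(1))=\Br_D(t)$. So $\tau(1)$ is a unit. Put
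\[
\varepsilon(f)=\tau(1)^{-1}\tau(f).
\]

Strong closure enters as follows. Suppose that $y\in Q$ fixes a coset $xP$, say ${}^yx=xu$ with $u\in P$. Then $yx=x(uy)$, so $uy$ is $\FF$-conjugate to $y$. Hence $uy\in Q$ and $u=1$. Thus
\begin{equation}\label{fixed}
\text{if $y\in Q$ fixes $xP\in X/P$, then it fixes $x$ and $x^\circ$.}
\end{equation}
Let $R\leq Q$ and $f\in A^{P\times R}$. Grouping the terms of $\tau(f)$ into $R$-orbits gives
\begin{equation}\label{brtau}
\Br_R(\tau(f))=\sum_{xP\in X^R/P}\Br_R(x)\Br_R(f)\Br_R(x^\circ).
\end{equation}
Comparing with the case $f=1$, we obtain
\begin{equation}\label{breps}
\Br_R(\varepsilon(f))=\Br_R(f)\quad\text{if $\Br_R(f)$ centralises $C(R)$.}
\end{equation}

\medskip
\noindent\emph{Step 2: homogeneous central units.}
Let $1\neq y\in Q$ have order $m$. Put $Y=\langle y\rangle$, $Y_0=\langle y^p\rangle$ and
\[
z_y=\varepsilon(y)\in Cy\cap Z(A_Y).
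\]
By (\ref{breps}) we have $\Br_Y(z_y)=\Br_Y(y)$, that is,
\begin{equation}\label{trace}
y-z_y\in\Tr_{Y_0}^Y\big((Cy)^{Y_0}\big).
\end{equation}
The element $z_y^m$ of the local ring $Z(C)$ has image $1$ in $A(Y)\neq0$, so $z_y$ is a unit. Thus $y$ acts on $C$ as conjugation by $yz_y^{-1}\in C^\times$. Since this holds for every $y$, we have $Z(C)\subseteq Z(A)$.

Let $\chi$ be an irreducible character of $\bar K\otimes A_Y$, with central character $\omega_\chi$. By (\ref{casimir}), $t'=\sum_Xx^\circ x$ lies in $Z(C)$. So $|P|\chi(\tau(f))=\omega_\chi(t')\chi(f)$ for $f\in A_Y^P$. Taking $f=1$ and $f=y$ gives
\begin{equation}\label{omega}
\omega_\chi(z_y)=\frac{\chi(y)}{\chi(1)},\qquad\text{and in particular }\chi(y)\neq0 .
\end{equation}

We shall also need that
\begin{equation}\label{onto}
\Br_Y\text{ maps }Z(C)\text{ onto }Z(C(Y)).
\end{equation}
A central element of $C(Y)$ is fixed by $P$, so it is a linear combination of $P$-orbit sums in the basis $X^Y$. It therefore equals $\Br_Y(f)$ for some $f\in C^{P\times Y}$. By (\ref{breps}) it is also the image of $\varepsilon(f)\in Z(C)$.

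\medskip
\noindent\emph{Step 3: units of finite order.}
We construct $y^\flat\in Cy\cap Z(A_Y)$ with $(y^\flat)^m=1$.

Suppose first that $p$ is odd. Let $L$ be a lattice affording $\chi$ over a sufficiently large finite extension $\OO'$ of $\OO$. For each eigenvalue $\eta$ of $y^p$, let $L_\eta$ be the kernel of $y^p-\eta$ on $L$. This lattice is stable under $A_Y^{Y_0}$. Choose $\xi$ with $\xi^p=\eta$ and let a generator $g$ of a group of order $p$ act on $L_\eta$ as $\xi^{-1}y$. By (\ref{trace}), Lemma~\ref{odd} applies to every indecomposable summand of $L_\eta$, with $c=\xi^{-1}\omega_\chi(z_y)$. So $\chi(y)$ is a sum of terms $\pm\zeta$, where $\zeta^m=1$ and $\zeta\equiv\omega_\chi(z_y)\pmod{p\OO'}$.

As $p$ is odd, distinct $m$th roots of unity are incongruent modulo $p$. Hence $\chi(y)=n_\chi\zeta_\chi$, with $0\neq n_\chi\in\ZZ$ and $\zeta_\chi^m=1$. Then $\chi(y^{-1})=n_\chi\zeta_\chi^{-1}$, and (\ref{omega}) gives
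\[
\omega_\chi\big(z_y\,(z_{y^{-1}})^{-1}\big)=\zeta_\chi^2\quad\text{for every }\chi .
\]
So we may take
\[
y^\flat=\big(z_y\,(z_{y^{-1}})^{-1}\big)^{(m+1)/2}.
\]

Now let $p=2$. Put $\Lambda=C^{Y_0}$ and $u=yz_y^{-1}$. Conjugation by $u$ on $\Lambda$ is conjugation by $y$, and it permutes the basis of $Y_0$-orbit sums in $X$. In the notation of Lemma~\ref{even}, $\Lambda^+/I=C(Y)$. By (\ref{trace}) and (\ref{onto}) that lemma applies with $Z=Z(C)$. Take $a$ as in its conclusion and put $d=a-{}^ya$. By Hensel's lemma there is $\rho\in Z(C)$ with $\rho+\rho^2=a+a^2$. Put
\[
y^\flat=z_y(1+2\rho).
\]
By (\ref{square}) we have $(y^\flat)^2=y^2+(z_yd)^2$, and $z_yd$ anticommutes with $y$.

In a module affording $\chi$, consider the eigenspace of $y^2$ for an eigenvalue $\eta$. If $\eta\neq\omega_\chi(y^\flat)^2$, then $z_yd$ is invertible on this space, so $y$ has trace zero on it. Since $\chi(y)\neq0$, the number $\omega_\chi(y^\flat)^2$ must be an eigenvalue of $y^2$. This holds for every $\chi$, so $(y^\flat)^m=1$.

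For either parity of $p$ we set $1^\flat=1$.

\medskip
\noindent\emph{Step 4: the factor set.}
For $y,y'\in Q$ write
\[
y^\flat y'^\flat=c(y,y')\,(yy')^\flat,\qquad c(y,y')\in Z(C)^\times .
\]
The elements $u_y=y(y^\flat)^{-1}$ of $C$ have finite order and satisfy
\begin{equation}\label{cocycle}
u_yu_{y'}\,c(y,y')=u_{yy'} .
\end{equation}
Taking determinants in the irreducible representations of $\bar K\otimes C$, we see that $c(y,y')$ has finite order.

\emph{Claim.} $\Br_D(c(y,y'))=1$.

The $y^\flat$ need not be fixed by $Q$, so we apply Brauer homomorphisms in stages. Let $1=Q_0<\dots<Q_r=Q$ be a central series. For $f\in C$ let $f_0$ be its image in $C(Q_0)=C/pC$. If $f_j\in C(Q_j)$ is defined and is fixed by $Q_{j+1}$, let $f_{j+1}$ be its image in $C(Q_{j+1})$. The elements $f$ for which $f_r$ is defined form a $Q$-stable subalgebra $S$ containing $C^Q$. The map $\beta:f\mapsto f_r$ is a $Q$-invariant algebra homomorphism $S\to C(Q)$ extending $\Br_Q$. Hence
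\[
\mathcal{U}=\{fy: f\in S^\times,\ \beta(f)=1,\ y\in Q\}
\]
is a group. Note that $S\cap C^\times=S^\times$, as the inverse of a unit of $C$ is a polynomial in it.

Take $f=\tau(y)y^{-1}=\sum_{X/P}x\cdot{}^y(x^\circ)$. We show by induction that $f_j$ is defined and that
\[
f_j=\sum_{xP\in X^{Q_j}/P}\Br_{Q_j}(x)\cdot{}^y\Br_{Q_j}(x^\circ).
\]
Since $[Q_{j+1},y]\leq Q_j$, the actions of $y$ and $Q_{j+1}$ on $C(Q_j)$ commute. So $Q_{j+1}$ permutes the terms of this sum as it permutes the cosets. Orbits of length greater than one contribute traces from proper subgroups, and the fixed cosets are described by (\ref{fixed}). This gives the formula for $j+1$.

As $y$ acts trivially on $C(Q)$, comparison with (\ref{brtau}) gives $\beta(f)=\Br_Q(\tau(1))$. Thus $z_y\in\mathcal{U}$ for every $y$. Also $1+pZ(C)\subseteq\mathcal{U}$. By the formulae of Step~3, every $y^\flat$ lies in $\mathcal{U}$, and so does $c(y,y')$. Therefore $\Br_Q(c(y,y'))=1$, which implies the claim.

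\medskip
By Lemma~\ref{rigid}, for odd $p$ the map $y\mapsto y^\flat$ is the required homomorphism. For $p=2$ the lemma gives $c(y,y')=\pm1$. In this case the $C$-lattice $C\otimes_{\OO P}\OO$ has odd rank $\rk_\OO(A)/|D|$. Let $\nu(y)\in\OO^\times$ be the determinant of $u_y$ on it. By (\ref{cocycle}) we have $\nu(y)\nu(y')c(y,y')=\nu(yy')$, so $y\mapsto\nu(y)y^\flat$ is the required homomorphism.

Since $A=\bigoplus_{y\in Q}Cy^\flat$, it follows that $A\cong C\otimes_\OO\OO Q$. As $\OO Q$ is local with residue field $k$, the progenerator $Bi$ for $A$ has the form $U\otimes_\OO\OO Q$, with $U$ a progenerator for $C$. Hence
\[
B\cong\End_A(Bi)\cong\End_C(U)\otimes_\OO\OO Q,
\]
and Theorem~\ref{main} is proved. \hfill$\Box$

\end{document}
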